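# Restricting Specht modules by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restriction of a Specht module for a cyclotomic Hecke algebra, or for a cyclotomic KLR algebra of type A, has a Specht filtration. We deduce both statements from one counting argument. It covers all levels, all parameters and all commutative ground rings, and it needs neither seminormal forms nor Garnir relations.

## 1. Introduction

Let $H_n$ be a cyclotomic Hecke or KLR algebra of type A and level $\ell$. Its Specht module $S^\lambda$ has a basis indexed by standard tableaux, and sorting the tableaux by the position of $n$ gives a filtration. The restriction theorem says that this is a filtration by $H_{n-1}$-modules whose layers are Specht modules. The difficulty lies in identifying the layers.

**Previous proofs.** The theorem is classical for symmetric groups [Ja], and is due to Jost [Jo] for their Hecke algebras. Ariki and Mathas stated it for Ariki–Koike algebras [AM, Proposition 1.9], and Goodman later pointed out that their argument leaves the layers unidentified. The known approaches are as follows.

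- Mathas [Ma, Theorems 4.1 and 5.5] proves the ungraded and graded theorems over any integral domain. He uses the triangular action of the Jucys–Murphy elements, the semisimplicity criterion and the seminormal form of the generic algebra. In the graded case he also uses a triangular comparison of the Murphy and KLR bases. The graded theorem over a field goes back to [BKW, Theorem 4.11].
- Ariki observes, in a footnote to [Ma], that the ungraded result follows from [Ar, Theorem 13.21(2)] because the Specht generator is a Jucys–Murphy eigenvector.
- Goodman, Kilgore and Teff [GKT] verify the Garnir relations in level one. Muth [Mu] works with the homogeneous Garnir relations in the graded case.
- Du and Rui [DR] lift the result from level one, using another model of the Specht modules. Bowman [Bo] uses diagrammatic Cherednik algebras, and Evseev and Mathas [EM] use semisimple deformations of KLR algebras.

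**What is new.** The theorem is known; the contribution is its proof. Rather than compute the action of generators on $S^\lambda$, we determine the left ideal $H_nJ$ for a cell ideal $J$ of $H_{n-1}$. It is spanned by $\ell n\operatorname{rank}J$ elements, and it contains $\ell n\operatorname{rank}J$ members of the cellular basis of $H_n$. It is therefore their span, and the theorem follows by comparing coefficients.

We quote three results, all of which are also used in [Ma]:

1. the cellular basis theorem, which defines the Specht modules and concerns one $n$ at a time;
2. the spanning half of the Ariki–Koike basis theorem;
3. in the graded case, the Brundan–Kleshchev isomorphism over $\mathbb C$, used only to bound a number of generators.

Beyond these statements, the proof uses only the defining relations and a count of tableaux. It uses no eigenvalues, no semisimple representation theory, no straightening rule, no level-one theorem and no comparison of graded with ungraded Specht modules.

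The count of tableaux is the usual one for differential posets [St]. The exact form of the factorisation (F) below appears, in level one, in [EG] and [GKT]. It is exploited in [BEG], where the restriction theorem is taken as an axiom. Proposition 2 is related to the strong dominance results of [HM2], which are proved with seminormal forms.

## 2. Setting and statement

### Combinatorics

Fix $\ell\ge1$. A *node* is a triple $(l,r,c)$ recording a component $1\le l\le\ell$, a row and a column. Nodes are ordered lexicographically. We identify an $\ell$-multipartition with its set of nodes, and write $\mu\to\lambda$ if $\mu=\lambda-A$ for a removable node $A$.

Let $\operatorname{Std}(\lambda)$ be the set of standard $\lambda$-tableaux, and put $f_\lambda=|\operatorname{Std}(\lambda)|$. The tableau $\mathfrak t^\lambda$ numbers the nodes of $\lambda$ in increasing order. If $|\lambda|=n\geq1$, each $\mathfrak t\in\operatorname{Std}(\lambda)$ is uniquely of the form $\mathfrak w+A$, where $A$ is the node containing $n$ and $\mathfrak w=\mathfrak t_\downarrow\in\operatorname{Std}(\lambda-A)$.

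Order the multipartitions *of all sizes* totally: $\lambda>\mu$ if the least node in their symmetric difference belongs to $\lambda$. This order refines both inclusion and the dominance order $\rhd$. If $A>B$ are removable nodes of $\lambda$, then $\lambda-A>\lambda-B$.

### The algebras

Let $R$ be a commutative ring. In both of the following cases $H_0=R$, and $s_r=(r,r+1)\in\mathfrak S_n$.

**Hecke case.** Fix $\xi\in R^\times$ and $Q_1,\dots,Q_\ell\in R$. The algebra $H_n$ is generated by commuting elements $L_1,\dots,L_n$ and by $T_1,\dots,T_{n-1}$. The $T_r$ satisfy the braid relations, $T_r$ commutes with $L_k$ for $k\ne r,r+1$, and
$$\prod_{l=1}^{\ell}(L_1-Q_l)=0,\qquad (T_r-\xi)(T_r+\xi^{-1})=0,\qquad L_{r+1}=T_rL_rT_r+T_r .$$
This presentation [HM3, Ma] includes the degenerate case $\xi^2=1$. Put $\tau_r=T_r$ and $c_\lambda=\pi_\lambda\sigma_\lambda$, where
$$\pi_\lambda=\prod_{j=2}^{\ell}P_j(b_j),\qquad P_j(b)=\prod_{k=1}^{b}(L_k-Q_j),\qquad \sigma_\lambda=\sum_{w\in\mathfrak S_\lambda}\xi^{\operatorname{len}(w)}T_w .$$
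Here $b_j=|\lambda^{(1)}|+\dots+|\lambda^{(j-1)}|$, and $\mathfrak S_\lambda$ is the row stabiliser of $\mathfrak t^\lambda$.

**KLR case.** Fix $e\in\{2,3,\dots,\infty\}$ and $\kappa\in\mathbb Z^\ell$. Let $I=\mathbb Z/e\mathbb Z$, or $I=\mathbb Z$ if $e=\infty$. The node $(l,r,c)$ has *residue* $\kappa_l+c-r\in I$. Let $H_n$ be the cyclotomic KLR algebra of weight $\sum_l\Lambda_{\kappa_l}$ [BK], with generators $e(\mathbf i)$ for $\mathbf i\in I^n$, $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$.

We calculate only with the following defining relations. The $e(\mathbf i)$ are orthogonal idempotents with sum $1$. The $y_k$ commute with each other and with the $e(\mathbf i)$. The element $\psi_r$ commutes with $y_k$ for $k\ne r,r+1$ and with $\psi_k$ for $|k-r|>1$. Finally,
$$e(\mathbf i)\psi_r=\psi_re(s_r\mathbf i),\qquad y_{r+1}\psi_r-\psi_ry_r=\sum_{\mathbf i:\ i_r=i_{r+1}}e(\mathbf i).\tag{1}$$

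For a removable node $A$ of $\lambda$, let $d_A(\lambda)$ be the number of addable nodes minus the number of removable nodes of $\lambda$, counting only nodes that are greater than $A$ and have the same residue. Define $\deg\emptyset=0$ and $\deg(\mathfrak w+A)=\deg\mathfrak w+d_A(\lambda)$.

Let $\mathbf i^\lambda$ list the residues of the nodes of $\lambda$ in increasing order of nodes, and let $\lambda_{\le B}=\{C\in\lambda: C\le B\}$. Put $\tau_r=\psi_r$ and
$$c_\lambda=e(\mathbf i^\lambda)y^\lambda,\qquad y^\lambda=\prod_{B\in\lambda}y_{\mathfrak t^\lambda(B)}^{\,\delta(B)},\qquad \delta(B)=d_B(\lambda_{\le B}).$$
For $B=(l,r,c)$, the exponent $\delta(B)$ counts the nodes among $(l,r+1,1),(l+1,1,1),\dots,(\ell,1,1)$ that have the same residue as $B$. Thus it depends only on $B$, not on $\lambda$.

**Both cases.** Let $*$ be the anti-involution fixing the generators. There is a unital homomorphism $H_{n-1}\to H_n$, which we omit from the notation. It preserves the names of the generators, except that $e(\mathbf j)\mapsto\sum_{i\in I}e(\mathbf j,i)$.

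### Specht modules

For $\mathfrak t=\mathfrak w+A\in\operatorname{Std}(\lambda)$ with $|\lambda|=n$, define recursively
$$g_\emptyset=1,\qquad g_{\mathfrak t}=x_Ag_{\mathfrak w},\qquad x_A=\tau_a\tau_{a+1}\cdots\tau_{n-1},\quad\text{where } a=\mathfrak t^\lambda(A).$$
The permutation $s_a\cdots s_{n-1}$, acting on the right, takes $\mathfrak t^\lambda$ to $\mathfrak t^{\lambda-A}+A$. It is the shortest element of its left coset of $\mathfrak S_{n-1}$. So $g_{\mathfrak t}$ is the usual element attached to a reduced expression for the permutation taking $\mathfrak t^\lambda$ to $\mathfrak t$. In particular, $g_{\mathfrak t^\lambda}=1$.

**Cellular basis theorem** ([DJM, Theorem 3.26], [AMR, Theorem 6.3]; [HM1], [Li, Theorem 1.1]). *The elements*
$$c_{\mathfrak{st}}=g_{\mathfrak s}^*c_\lambda g_{\mathfrak t}\qquad(|\lambda|=n,\ \ \mathfrak s,\mathfrak t\in\operatorname{Std}(\lambda))$$
*form a cellular basis of $H_n$ with respect to dominance. In the KLR case it is a graded cellular basis, with $\deg c_{\mathfrak{st}}=\deg\mathfrak s+\deg\mathfrak t$.*

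This is usually stated over an integral domain, and it holds over every $R$ by base change.

Let $H_n^{\rhd\lambda}$ be the span of the basis elements whose shape strictly dominates $\lambda$. The *Specht module* is the right module
$$S^\lambda=(c_\lambda+H_n^{\rhd\lambda})H_n\subseteq H_n/H_n^{\rhd\lambda}.$$
By cellularity it has basis $c_{\mathfrak t}=c_\lambda g_{\mathfrak t}+H_n^{\rhd\lambda}$, for $\mathfrak t\in\operatorname{Std}(\lambda)$. In the KLR case it is graded by $\deg c_{\mathfrak t}=\deg\mathfrak t$. Since $H_n^{\rhd\lambda}$ is the ideal generated by the $c_\nu$ with $\nu\rhd\lambda$, the module $S^\lambda$ does not depend on our choice of reduced expressions.

**Theorem.** *Let $|\lambda|=n\ge1$, and let $A_1>\dots>A_z$ be the removable nodes of $\lambda$. Let $S_r$ be the span of the $c_{\mathfrak t}\in S^\lambda$ for which $n$ lies in one of $A_1,\dots,A_r$. Then*
$$0=S_0\subset S_1\subset\dots\subset S_z=S^\lambda$$
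*is a filtration by $H_{n-1}$-modules, and $c_{\mathfrak w}\mapsto c_{\mathfrak w+A_r}+S_{r-1}$ is an isomorphism $S^{\lambda-A_r}\cong S_r/S_{r-1}$. In the KLR case this is a graded isomorphism*
$$q^{d_{A_r}(\lambda)}S^{\lambda-A_r}\cong S_r/S_{r-1},$$
*where $q$ shifts degrees up by one.*

The stated map is a bijection on bases, and it raises degrees by $d_{A_r}(\lambda)$ by the definition of $\deg$. So the whole theorem amounts to the following assertion, for $h\in H_{n-1}$ and $A=A_r$:
$$\text{if}\quad c_{\mathfrak w}h=\sum_{\mathfrak v}\alpha_{\mathfrak v}c_{\mathfrak v}\ \text{ in }S^{\lambda-A},\quad\text{then}\quad c_{\mathfrak w+A}\,h-\sum_{\mathfrak v}\alpha_{\mathfrak v}c_{\mathfrak v+A}\in S_{r-1}.\tag{2}$$

## 3. The counting argument

For a multipartition $\nu$ of any size, let $H_m^{>\nu}$ be the span of the basis elements of $H_m$ whose shape is $>\nu$. It is a two-sided ideal, by cellularity and because $>$ refines dominance.

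In this section we fix $n\ge1$ and prove (2) from two properties, which are checked in §§4–5.

**(G)** $H_n$ is generated by $\ell n$ elements as a right $H_{n-1}$-module.

**(F)** If $|\lambda|=n$ and $\mu=\lambda-A$, then $c_\lambda x_A\in H_nc_\mu+H_nH_{n-1}^{>\mu}$.

**Lemma 1.** *If $|\mu|=n-1$, then $\sum_{\lambda:\,\mu\to\lambda}f_\lambda=\ell nf_\mu$.*

*Proof.* A multipartition has exactly $\ell$ more addable nodes than removable nodes. For $\mu'\ne\mu$, one can pass from $\mu$ to $\mu'$ by adding and then removing a node exactly when one can do so by removing and then adding a node. Each route is then unique, through $\mu\cup\mu'$ and $\mu\cap\mu'$ respectively. Hence, by induction on $n$,
$$\sum_{\mu\to\lambda}f_\lambda=\sum_{\mu\to\lambda\leftarrow\mu'}f_{\mu'}=\ell f_\mu+\sum_{\mu\leftarrow\eta\to\mu'}f_{\mu'}=\ell f_\mu+\ell(n-1)\sum_{\eta\to\mu}f_\eta=\ell nf_\mu .$$
For $n=1$ the sums involving $\eta$ are empty. ∎

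**Proposition 2.** *Assume (G) and (F). For every multipartition $\nu$,*
$$H_nH_{n-1}^{>\nu}=\operatorname{span}_R\{c_{\mathfrak{st}}\in H_n:\operatorname{shape}(\mathfrak t_\downarrow)>\nu\}.$$
*In particular, $H_{n-1}^{>\nu}$ maps into $H_n^{>\nu}$.*

*Proof.* Call the left side $M$ and the right side $V$. Suppose that $\mathfrak t=\mathfrak w+A$ has shape $\lambda$ and that $\mathfrak w$ has shape $\mu>\nu$. The ideal $H_{n-1}^{>\nu}$ contains both $c_\mu$ and $H_{n-1}^{>\mu}$. So (F) gives $c_{\mathfrak{st}}=g_{\mathfrak s}^*(c_\lambda x_A)g_{\mathfrak w}\in M$. Thus $V\subseteq M$.

Put
$$N=\ell n\sum_{|\mu|=n-1,\ \mu>\nu}f_\mu^2 .$$
By (G), $M$ is spanned over $R$ by $N$ elements. By Lemma 1, the number of $c_{\mathfrak{st}}$ with $\operatorname{shape}(\mathfrak t_\downarrow)=\mu$ is $f_\mu\sum_{\mu\to\lambda}f_\lambda=\ell nf_\mu^2$. So $V$ is free of rank $N$.

Compose a surjection $R^N\to M$ with the coordinate projection $M\to V\cong R^N$. A surjective endomorphism of $R^N$ is bijective, so the projection is injective on $M$. It is the identity on $V$, and hence $M=V$.

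The last assertion follows from $\operatorname{shape}(\mathfrak t)>\operatorname{shape}(\mathfrak t_\downarrow)$. ∎

*Proof of (2), assuming (G) and (F).* Put $\mu=\lambda-A$ and $K=H_nH_{n-1}^{>\mu}$. This is an $(H_n,H_{n-1})$-subbimodule of $H_n$. By (F) there is $u\in H_n$ with $c_\lambda x_A\equiv uc_\mu\pmod K$. Therefore $c_\lambda g_{\mathfrak v+A}\equiv uc_\mu g_{\mathfrak v}$ for every $\mathfrak v\in\operatorname{Std}(\mu)$. Since $H_{n-1}^{\rhd\mu}\subseteq H_{n-1}^{>\mu}$, the hypothesis of (2) gives
$$c_\lambda g_{\mathfrak w+A}\,h\equiv u\,c_\mu g_{\mathfrak w}h\equiv\sum_{\mathfrak v}\alpha_{\mathfrak v}\,u\,c_\mu g_{\mathfrak v}\equiv\sum_{\mathfrak v}\alpha_{\mathfrak v}\,c_\lambda g_{\mathfrak v+A}\pmod K.$$
By Proposition 2, the difference between the two ends involves only basis elements $c_{\mathfrak{st}}$ with $\operatorname{shape}(\mathfrak t_\downarrow)>\mu$. This difference lies in $c_\lambda H_n$. Its image in $S^\lambda$ is therefore a combination of the $c_{\mathfrak t}$ with $\operatorname{shape}(\mathfrak t_\downarrow)>\mu$, and these span $S_{r-1}$. ∎

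## 4. Hecke algebras

**Proof of (G).** The elements $T_wL_1^{m_1}\cdots L_n^{m_n}$, with $w\in\mathfrak S_n$ and $0\le m_i<\ell$, span $H_n$ (apply $*$ to the basis of [AK, Theorem 3.10]). Each $T_w$ equals $T_k\cdots T_{n-1}T_{w'}$ for some $1\le k\le n$ and $w'\in\mathfrak S_{n-1}$. Since $L_n$ commutes with $H_{n-1}$, the $\ell n$ elements $T_k\cdots T_{n-1}L_n^m$, with $0\le m<\ell$, generate $H_n$ as a right $H_{n-1}$-module. ∎

**Proof of (F).** Let $A$ lie in component $l$, and write $x=x_A=T_a\cdots T_{n-1}$. The relations show that $T_k$ commutes with $L_k+L_{k+1}$ and $L_kL_{k+1}$. Hence
$$P_j(b)\text{ commutes with }T_k\text{ whenever }k\ne b.\tag{3}$$
We move $\sigma_\lambda$ and then $\pi_\lambda$ across $x$.

The entry $a$ ends its row in $\mathfrak t^\lambda$, so its stabiliser in $\mathfrak S_\lambda$ is a standard parabolic subgroup. Let $\sigma'$ be the part of the sum $\sigma_\lambda$ indexed by this subgroup. Coset decomposition gives $\sigma_\lambda=D\sigma'$, where $D$ is a combination of the $T_w$ with $w\in\mathfrak S_\lambda$. By (3), $D$ commutes with $\pi_\lambda$. The braid relations give $T_kx=xT_k$ for $k<a-1$, and $T_kx=xT_{k-1}$ for $k>a$. This relabelling takes the Coxeter generators of the stabiliser to those of $\mathfrak S_\mu$, so $\sigma'x=x\sigma_\mu$.

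Now consider a factor $P_j(b_j)$ of $\pi_\lambda$, and apply (3).

- If $j\le l$, then $b_j<a$. The factor commutes with $x$ and is also the $j$-th factor of $\pi_\mu$.
- If $j>l$, then $a\le b_j\le n$. Move the factor past $T_a\cdots T_{b_j-1}$ and leave $L_{b_j}-Q_j$ there. What remains is $P_j(b_j-1)$, which commutes with $T_{b_j}\cdots T_{n-1}$ and is the $j$-th factor of $\pi_\mu$.

The terms left behind commute with all the $L_k$, so they do not obstruct the other factors. Thus $\pi_\lambda x=x'\pi_\mu$ for some $x'\in H_n$, and
$$c_\lambda x=D\pi_\lambda\sigma'x=D\pi_\lambda x\sigma_\mu=Dx'c_\mu\in H_nc_\mu .\qquad∎$$

This proves the theorem for Hecke algebras.

## 5. KLR algebras

The algebras and their cellular bases come from $\mathbb Z$ by base change. It suffices to prove (2) for $h$ in the integral form of $H_{n-1}$, and there (2) is a list of equalities between integer structure constants. We may therefore take $R=\mathbb C$.

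**Proof of (G).** Brundan and Kleshchev [BK, Main Theorem and §4] construct an isomorphism from a complex cyclotomic Hecke algebra of level $\ell$ and rank $n$ onto $H_n$. It has the form
$$L_r\mapsto\sum_{\mathbf i}U_{i_r}(y_r)e(\mathbf i),\qquad T_r\mapsto\sum_{\mathbf i}\bigl(\psi_rV_{i_ri_{r+1}}(y_r,y_{r+1})+W_{i_ri_{r+1}}(y_r,y_{r+1})\bigr)e(\mathbf i),$$
where $U$, $V$, $W$ are power series, evaluated at the nilpotent elements $y_k$, that depend only on the displayed residues. It therefore carries the Hecke subalgebra of rank $n-1$ into the image of $H_{n-1}$. So (G) follows from the Hecke case. ∎

**Proof of (F).** We use induction on $n$, so Proposition 2 is available in all smaller ranks. Put
$$x=x_A=\psi_a\cdots\psi_{n-1},\qquad K=H_nH_{n-1}^{>\mu},\qquad \rho=\lambda_{\le A},\qquad Z=c_\rho\,e(\mathbf i^\lambda)\,x .$$
The least node at which $\rho$ and $\mu$ differ is $A$. So $\rho>\mu$, and hence $c_\rho\in H_a^{>\mu}$. If $a<n$, the last assertion of Proposition 2, applied in ranks $a+1,\dots,n-1$, gives
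$$c_\rho\in H_{n-1}^{>\mu}.\tag{4}$$

Let $a<k\le n$. When we move $y_k$ across $x$ using (1), the only correction term arises at $\psi_{k-1}$. Also $c_\rho\in H_a$ commutes with $e(\mathbf i^\lambda)$, with $y_k$ and with $\psi_k,\dots,\psi_{n-1}$. So, for some $\varepsilon\in\{0,1\}$,
$$y_kZ-Zy_{k-1}=\varepsilon\,e(\mathbf i^\lambda)(\psi_k\cdots\psi_{n-1})\;c_\rho\,(\psi_a\cdots\psi_{k-2}).$$
By (4) the right side lies in $K$. Since $K$ is an $(H_n,H_{n-1})$-bimodule, it follows that
$$p(y_{a+1},\dots,y_n)\,Z\equiv Z\,p(y_a,\dots,y_{n-1})\pmod K$$
for every monomial $p$.

Choose $p$ so that $y^\lambda=y^\rho\,p(y_{a+1},\dots,y_n)$. Each exponent $\delta(B)$ depends only on $B$, so $y^\rho\,p(y_a,\dots,y_{n-1})$ is built from
$$y^\rho=y_a^{\delta(A)}y^{\rho-A}\qquad\text{and}\qquad y^{\rho-A}\,p(y_a,\dots,y_{n-1})=y^\mu .$$
The monomial $y^{\rho-A}$ involves only $y_1,\dots,y_{a-1}$, so it commutes with $x$. Therefore
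$$c_\lambda x=p(y_{a+1},\dots,y_n)Z\equiv Z\,p(y_a,\dots,y_{n-1})=y_a^{\delta(A)}e(\mathbf i^\lambda)\,x\,y^\mu\pmod K.$$
Finally, (1) gives $e(\mathbf i^\lambda)x=x\,e(\mathbf i^\mu,i)$, where $i$ is the residue of $A$. So the last expression equals $y_a^{\delta(A)}e(\mathbf i^\lambda)\,x\,c_\mu$, which lies in $H_nc_\mu$. ∎

This proves the theorem for KLR algebras, and completes the proof.
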